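# Domains of attraction of the quasi-invariant distributions of a Lévy process and the inverse first-passage time problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$ be the first-passage time of a Lévy process $X$ below zero. Davis and Pistorius solved an inverse first-passage time problem by constructing, under an exponential moment condition, quasi-invariant distributions $\mu_\lambda$, $0<\lambda\le\lambda^*$, for $X$ killed at $\tau$. We determine the long-time behaviour of the law of $X_t$ given $\tau>t$ for every Lévy process with non-monotone paths, uniformly in the starting point and without moment or regularity assumptions. In the non-lattice case, $\mu_{\lambda^*}$ is the Yaglom limit whenever any quasi-invariant distribution exists. We also give a necessary and sufficient condition on the tail of the initial distribution for convergence to each $\mu_\lambda$. The lattice version of this criterion answers questions left open by Pollett for the simple random walk. Finally, we show that an exponential first-passage time does not determine the initial distribution, although it does determine the conditional limit.

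## 1. Introduction

In a structural model of credit risk, a firm defaults at the first time $\tau$ at which its distance to default $X$ is negative. Calibration to market data then leads to an inverse problem, in which the law of $\tau$ is prescribed. One approach, going back to Jackson, Kreinin and Zhang [12] for Brownian motion, is to randomize the starting point.

Davis and Pistorius [7] carried this out for Lévy processes with $E[e^{\varepsilon X_1}]<1$ for some $\varepsilon>0$. Their main result, Theorem 2.6 of [7], provides for each $\lambda$ in an interval $(0,\lambda^*]$ an explicit $\lambda$-invariant distribution $\mu_\lambda$. Under this initial distribution $\tau$ is exponential with parameter $\lambda$, and the law of $X_t$ given $\tau>t$ is $\mu_\lambda$ at all times. A deterministic time change then produces any continuous default-time distribution.

In this paper we ask what happens for all other initial distributions $\mu$. When does the law of $X_t$ given $\tau>t$ converge, and which $\mu_\lambda$ does it select? The set of $\mu$ that select $\mu_\lambda$ is its *domain of attraction*. The limit for a fixed starting point is called the *Yaglom limit*.

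Kyprianou and Palmowski [16] obtained the Yaglom limit for two classes of Lévy processes, in which an Esscher transform of $X$ is attracted to a stable law or has a regularly varying tail. Their classes parallel those in the random walk literature; see Iglehart [10] and Bertoin and Doney [5]. Groisman and Jonckheere [9] found the range of possible $\lambda$ for processes with a Gaussian part and two-sided exponential moments. Yamato [21] classified the quasi-invariant distributions of spectrally positive processes, and his Yaglom limit again rests on the hypotheses of [16].

Domains of attraction have been studied in cases where the killed transition function is explicit. For Brownian motion with drift, tail criteria are due to Martínez, Picco and San Martín [18] and Ben-Ari and Lee [2]; see also Berestycki, Penington and Tough [3, Section 1.3.4]. For the continuous-time simple random walk, Pollett [19] recently gave sufficient conditions. He left open the critical regime and the problem of finding a necessary and sufficient condition.

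We answer both questions for every Lévy process with non-monotone paths. The central result is that the process started at $x$ and conditioned to survive until a large time $t$ is close in law to $\mu_{\lambda(x/t)}$, *uniformly in $x$*, for an explicit function $\lambda(\cdot)$. The Yaglom limit and the domains of attraction follow from it.

The key step avoids sharp asymptotics of $P_x(\tau>t)$, which are not available in this generality. Logarithmic asymptotics already show that, given survival, short pieces of the path occur with the frequencies prescribed by an Esscher transform. Survival is preserved if we delete a piece that goes down, or insert at a safe height a piece that goes up. Counting these operations compares the conditioned laws at different times.

Deriving ratio limits from logarithmic estimates is an old idea; see Kingman and Orey [15], Kesten [14] and, for killed lattice walks, Ignatiouk-Robert [11]. Our counting is in the spirit of Kesten's pattern argument [13]. That the position of $X_0/t$ selects the limit was observed for Brownian motion in [2].

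Section 2 states the main results and gives examples. Section 3 contains the estimates on first-passage times, and Sections 4–6 contain the proofs. Lattice processes are treated in Section 7. In Section 8 we return to the inverse problem.

## 2. Problem formulation and main results

Throughout, $X$ is a real Lévy process such that neither $X$ nor $-X$ is a subordinator. This is the only standing assumption. We write $\mathbb R^+=[0,\infty)$, and $P_x$, $P^\mu$ for the laws with $X_0=x$, $X_0\sim\mu$, with $P=P_0$. The running infimum and supremum are $X_*(t)$ and $X^*(t)$. Set
$$\tau=\inf\{t\ge0:X_t<0\},\qquad T_t(x,A)=P_x(X_t\in A,\ \tau>t).$$
For a measure $m$, $|m|$ is its total mass and $\|m\|$ its total variation norm.

The set $D=\{x\ge0:P_x(\tau>0)>0\}$ is either $(0,\infty)$ or $\mathbb R^+$. A probability measure $\mu$ on $\mathbb R^+$ is *admissible* if $\mu(D)>0$, which excludes at most $\delta_0$. In that case $P^\mu(\tau>t)>0$ for all $t$ (Lemma 3.2), and we put
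$$\nu^\mu_t=P^\mu(X_t\in\cdot\mid\tau>t),\qquad \nu_t^x=\nu_t^{\delta_x}.$$

**Definition 2.1.** For $\lambda>0$, a probability measure $\mu$ on $\mathbb R^+$ is a *$\lambda$-invariant distribution* if $\mu T_t=e^{-\lambda t}\mu$ for all $t>0$. It is *quasi-invariant* if this holds for some $\lambda>0$.

**Definition 2.2.** $X$ is *lattice* if there are $d\in\mathbb R$ and $\ell>0$ with $P(X_t-dt\in\ell\mathbb Z)=1$ for all $t$. Equivalently, $X$ has no Gaussian part and its Lévy measure is carried by $\ell\mathbb Z$. The largest such $\ell$ is the *span*. A lattice process with $d=0$ is *arithmetic*.

The Laplace exponent $\psi(\theta)=\log E[e^{\theta X_1}]\in(-\infty,\infty]$, $\theta\ge0$, is lower semicontinuous, is strictly convex where finite, and tends to $\infty$ with $\theta$. It therefore has a unique minimizer $\theta^*\ge0$. We put $\lambda^*=-\psi(\theta^*)$. The moment condition of [7] says that $\lambda^*>0$. On $[0,\theta^*]$ the function $\psi$ is continuous and strictly decreasing, with inverse $\bar\phi$.

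For $v\in\mathbb R^+$, let $\vartheta(v)\in[0,\theta^*]$ be the unique minimizer of $\psi(\theta)+v\theta$ over $\theta\ge0$, and define
$$\lambda(v)=-\psi(\vartheta(v)),\qquad \Lambda(v)=-\min_{\theta\ge0}\{\psi(\theta)+v\theta\}=\lambda(v)-v\vartheta(v).$$
Since $0\le\Lambda(v)\le\lambda(v)$ and $v\vartheta(v)\le\lambda^*$, all three functions are continuous on $[0,\infty]$ when given the value $0$ at $\infty$. We have $\vartheta(0)=\theta^*$ and $\lambda(0)=\Lambda(0)=\lambda^*$. For $\theta\in(0,\theta^*)$, the equality $\vartheta(v)=\theta$ holds exactly when $v=-\psi'(\theta)$.

We first list all quasi-invariant distributions.

**Theorem 2.3.** *Let $\lambda>0$. A $\lambda$-invariant distribution exists if and only if $\lambda\le\lambda^*$. In that case let $r=\bar\phi(-\lambda)$. There is a probability measure $\omega_\lambda$ on $\mathbb R^+$ with Laplace transform*
$$\widehat\omega_\lambda(\theta)=\exp\Big(-\int_0^\infty\frac{e^{\lambda t}}t\,E\big[1-e^{-\theta X_t};\,X_t>0\big]\,dt\Big),\tag{2.1}$$
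*and $\mu_\lambda=\mathrm{Exp}(r)*\omega_\lambda$ is $\lambda$-invariant.*

*If $X$ is not arithmetic, $\mu_\lambda$ is the only $\lambda$-invariant distribution. If $X$ is arithmetic with span $\ell$, the $\lambda$-invariant distributions are the measures $\pi*\mathrm{Geo}*\omega_\lambda$, where $\pi$ is any probability measure on $[0,\ell)$ and $\mathrm{Geo}(\{k\ell\})=(1-e^{-r\ell})e^{-rk\ell}$, $k\ge0$.*

The measures $\mu_\lambda$ are those of [7], where (2.1) appears as the continued Wiener–Hopf factor $\Psi^+(-\lambda,\mathrm i\theta)$. Uniqueness is also asserted there. We give an independent proof, for a reason explained in Remark 8.3.

We set $\mu_0=\delta_\infty$, and weak convergence will refer to the compact space $[0,\infty]$. For $v\in[0,\infty]$, a *$v$-sequence* is a sequence $(x_n,t_n)$ with $x_n\in D$, $t_n\to\infty$ and $x_n/t_n\to v$. The next two theorems are our main results.

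**Theorem 2.4.** *Let $X$ be non-lattice.*

(i) *For every $v$-sequence and every $s\ge0$,*
$$\nu^{x_n}_{t_n}\to\mu_{\lambda(v)}\ \text{ weakly},\qquad \frac{P_{x_n}(\tau>t_n+s)}{P_{x_n}(\tau>t_n)}\to e^{-\lambda(v)s}.$$
*Consequently, for every continuous $f:[0,\infty]\to\mathbb R$,*
$$\lim_{t\to\infty}\ \sup_{x\in D}\big|\nu_t^x(f)-\mu_{\lambda(x/t)}(f)\big|=0.\tag{2.2}$$
*In particular, $\nu_t^x\to\mu_{\lambda^*}$ for every $x\in D$.*

(ii) *If $\lambda(v)>0$, then $\nu^{x_n}_{t_n}\to\mu_{\lambda(v)}$ in total variation if and only if, for some $t>0$, the law of $X_t$ is not singular with respect to Lebesgue measure.*

**Theorem 2.5.** *Let $X$ be non-lattice, $\mu$ admissible, $\lambda\in[0,\lambda^*]$ and $r=\bar\phi(-\lambda)$. The following are equivalent:*

(a) *$\nu^\mu_t\to\mu_\lambda$ weakly as $t\to\infty$;*

(b) *$P^\mu(\tau>t+s\mid\tau>t)\to e^{-\lambda s}$ for every $s\ge0$;*

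(c) *$-t^{-1}\log P^\mu(\tau>t)\to\lambda$;*

(d) *$\min\{\theta^*,\,-x^{-1}\log\mu([x,\infty))\}\to r$ as $x\to\infty$.*

*Every weak limit point of $\nu_t^\mu$ is a mixture of the measures $\mu_\kappa$, $\kappa\in[0,\lambda^*]$. If the expression in* (d) *has no limit, then neither does $\nu_t^\mu$.*

Thus the domain of attraction of $\mu_\lambda$ consists exactly of the admissible $\mu$ with
$$\mu([x,\infty))=e^{-rx+o(x)}\quad\text{if }\lambda<\lambda^*,\qquad\qquad \mu([x,\infty))\le e^{-\theta^*x+o(x)}\quad\text{if }\lambda=\lambda^*.$$

For a lattice process, $\nu_t^x$ is carried by a coset of $\ell\mathbb Z$, so it cannot approach the absolutely continuous measure $\mu_\lambda$, $\lambda>0$. Theorem 7.1 shows that this is the only obstruction and that the criterion (d) is unchanged.

### 2.1. Examples

For Brownian motion with drift $-\eta<0$ we have $\vartheta(v)=(\eta-v)^+$ and $\lambda(v)=\frac12(\eta^2-v^2)^+$. For $v<\eta$, the limit along a $v$-sequence is $\mathrm{Exp}(\eta-v)*\mathrm{Exp}(\eta+v)$.

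Next let $\Pi_0$ be any finite measure on $[1,\infty)$ with a finite first moment and no exponential moment. Add to the previous process jumps with Lévy measure $e^{-y}\Pi_0(dy)$, and take $\eta>1+\int y\,\Pi_0(dy)$. Then $\theta^*=1$. The Yaglom limit exists, in total variation, however irregular the tail of $\Pi_0$ may be.

Finally, let $X$ jump by $-1$ at rate $a$ and by $+1$ at rate $b\in(0,a)$. Up to a shift of the state space, this is the walk of [19], and $e^{-\theta^*}=\sqrt{b/a}$. Let $\mu$ be carried by the nonnegative integers. By Theorem 7.1:

- for $z\in(\sqrt{b/a},1)$, $\mu$ selects the quasi-invariant distribution with $\lambda=a+b-az-b/z$ if and only if $\mu([n,\infty))^{1/n}\to z$;
- $\mu$ selects the one with $\lambda=\lambda^*$ if and only if $\limsup_n\mu([n,\infty))^{1/n}\le\sqrt{b/a}$.

This closes both gaps described in [19, Section 7].

## 3. Wiener–Hopf factorization and first-passage times

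### 3.1. Preliminaries

Let $\mathbf e$ be an independent exponential time of mean one. Under $P$, put $Z^-=X_*(\mathbf e)$ and $Z^+=X_{\mathbf e}-Z^-$. By the Wiener–Hopf factorization ([4, Chapter VI], [20, Section 45]), $Z^-$ and $Z^+$ are independent, $Z^+$ has the law of $X^*(\mathbf e)$, and
$$E[e^{-\theta Z^+}]=\exp\Big(-\int_0^\infty\frac{e^{-t}}tE\big[1-e^{-\theta X_t};X_t>0\big]dt\Big),\qquad\theta\ge0.\tag{3.1}$$
The variable $Z^+$ is unbounded because $P(X_1>0)>0$. It satisfies $E[e^{\theta^*Z^+}]<\infty$, because $E[e^{\theta Z^+}]E[e^{\theta Z^-}]=1/(1-\psi(\theta))$ for $\theta\in[0,\theta^*]$.

Let $\alpha$, $\beta$ and $\xi=\alpha*\beta$ be the laws of $Z^+$, $Z^-$ and $X_{\mathbf e}$. Write $[m]_+$ for the restriction of a measure $m$ to $\mathbb R^+$. Since $\tau\ne\mathbf e$ almost surely,
$$\int_0^\infty e^{-t}\mu T_t\,dt=[\mu*\beta]_+*\alpha.\tag{3.2}$$
The function $g(x)=P_x(\tau>\mathbf e)=P(Z^-\ge-x)$ is nondecreasing and is positive exactly on $D$. We shall often use the bound
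$$P_x(\tau>t)\le P_x(X_t\ge0)\le e^{\theta x+t\psi(\theta)},\qquad\theta\ge0.\tag{3.3}$$

For a lattice process put $\mathbb T=\{h>0:dh\in\ell\mathbb Z\}$.

**Lemma 3.1.** *If $X$ is non-lattice and $J$ is an interval of positive length, then $P(X_h\in J)>0$ for all large $h$. If $X$ is lattice, then $P(X_h=0)>0$ for all large $h\in\mathbb T$.*

*Proof.* If $X$ has unbounded variation, $X_h$ has full support [20, Theorem 24.10]. Otherwise $X$ is the sum of a drift $dt$ and its jumps. Let $\Sigma$ be the set of finite sums of nonzero points in the support of the Lévy measure. The support of $X_h$ contains $dh+\Sigma$. Indeed, the jumps of modulus larger than $\varepsilon$ form a compound Poisson process, and the independent sum of the remaining jumps tends to zero with $\varepsilon$.

We use the description of $\Sigma$ in [8, Section V.4a, Lemma 2]. If there are jumps of both signs, $\Sigma$ is dense in the non-lattice case and equals $\ell\mathbb Z$ in the lattice case. If all jumps are positive, then $d<0$ because the paths are not monotone. In the non-lattice case $\Sigma$ then meets $J+y$ for all large $y$, and in the lattice case it contains all large multiples of $\ell$. The case of negative jumps is symmetric. ∎

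**Lemma 3.2.** *For $w\in\mathbb R^+$ and $\varepsilon>0$ there is $c>0$ such that*
$$P_x(\tau>t)\ge c\,g(x)\,e^{-(\Lambda(w)+\varepsilon)t}\qquad\text{for all }t\ge0,\ x\ge wt.$$

*Proof.* Cramér's theorem on the line needs no moment assumption [6], and gives $k^{-1}\log P(X_k\ge-wk)\to-\Lambda(w)$. Hence we can choose an integer $k$, and then $K>0$, such that
$$P\big(X_k\ge-wk,\ X_*(k)\ge-K\big)\ge e^{-(\Lambda(w)+\varepsilon)k}.$$
Suppose the increments behave in this way on each of the first $\lfloor t/k\rfloor+1$ intervals of length $k$. Then a path started at $y\ge K+wt$ survives beyond $t$. So $P_y(\tau>t)\ge e^{-(\Lambda(w)+\varepsilon)(t+k)}$ for such $y$.

The event $\{Z^-\ge-(x\wedge1),\ Z^+\ge K+1\}$ has probability at least $g(x)g(1)P(Z^+\ge K+1)$. On it, the path started at $x\ge wt$ is alive at time $\mathbf e$ and has height at least $K+wt$. The Markov property at $\mathbf e$ completes the proof. ∎

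### 3.2. Survival and the Esscher transform

Fix a $v$-sequence and write $r=\vartheta(v)$, $\lambda=\lambda(v)$. Let $Q$ be the Esscher transform of $P$, with density $e^{rX_t+\lambda t}$ on the $\sigma$-field of the path up to time $t$. Under $Q$, $X$ is again a Lévy process.

Given $b>0$, put $s_j=1+(j-1)b$ for $j\ge1$. For a measurable set $A$ of paths on $[0,b]$, let $A^j$ be the event that $(X_{s_j+s}-X_{s_j})_{s\le b}$ belongs to $A$.

**Lemma 3.3.** *Let $k_n$ be integers with $1+k_nb\le t_n$ and $\liminf k_n/t_n>0$. Then*
$$E_{x_n}\Big[\,\Big|\frac1{k_n}\sum_{j=1}^{k_n}\mathbf 1_{A^j}-Q(A)\Big|\ \Big|\ \tau>t_n\Big]\to0.$$

*Proof.* Apply Lemma 3.2 with $w=0$ if $v=0$, and let $w\uparrow v$ otherwise. Since $\Lambda$ is continuous and $rx_n-\lambda t_n=-\Lambda(v)t_n+o(t_n)$, also for $v=\infty$, we get
$$P_{x_n}(\tau>t_n)\ge g(x_n)\,e^{rx_n-\lambda t_n-o(t_n)}.\tag{3.4}$$

As $\psi(r)\le0$, the function $t\mapsto E_x[e^{rX_t};\tau>t]$ is nonincreasing. Therefore
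$$P(\mathbf e\le1)\,E_x[e^{rX_1};\tau>1]\le E_x[e^{rX_{\mathbf e}};\tau>\mathbf e]\le g(x)e^{rx}E[e^{rZ^+}].$$

Let $\Gamma_n$ be the event that the average in the statement differs from $Q(A)$ by more than $\varepsilon$. It depends only on the increments over $[1,t_n]$, and Hoeffding's inequality gives $Q(\Gamma_n)\le2e^{-2\varepsilon^2k_n}$. Hence, with $C$ independent of $n$,
$$\begin{aligned}P_{x_n}(\Gamma_n,\ \tau>t_n)&\le E_{x_n}[e^{rX_{t_n}};\ \Gamma_n,\ \tau>1]\\&=E_{x_n}[e^{rX_1};\tau>1]\,e^{-\lambda(t_n-1)}Q(\Gamma_n)\le C\,g(x_n)\,e^{rx_n-\lambda t_n-2\varepsilon^2k_n}.\end{aligned}$$
By (3.4), $P_{x_n}(\Gamma_n\mid\tau>t_n)\to0$. The averages are bounded, so the lemma follows. ∎

## 4. Proof of Theorem 2.3

We reduce the problem to a homogeneous Wiener–Hopf equation for a random walk. Such equations were solved by ladder heights in [1], and we follow that route. We use the following case of the theorem of Lau and Rao [17].

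> If $\sigma$ is a probability measure on $(0,\infty)$ and a continuous $f:\mathbb R^+\to\mathbb R^+$ satisfies $f(x)=\int f(x+y)\,\sigma(dy)$ for all $x\ge0$, then $f(x+p)=f(x)$ for all $x\ge0$ and all $p$ in the support of $\sigma$.

A $\lambda$-invariant distribution is admissible, so Lemma 3.2 with $w=0$ forces $\lambda\le\lambda^*$. From now on let $\lambda\in(0,\lambda^*]$, $r=\bar\phi(-\lambda)>0$ and $c=1+\lambda$.

*Step 1: reduction to a random walk.* A probability measure $\mu$ is $\lambda$-invariant if and only if $\mu=c\int_0^\infty e^{-s}\mu T_s\,ds$. Necessity is clear. Conversely, this identity shows that $\varphi(t)=\mu T_t(A)$ satisfies $\varphi(t)=ce^t\int_t^\infty e^{-s}\varphi(s)\,ds$. Hence $\varphi'=-\lambda\varphi$ and $\varphi(0)=\mu(A)$.

By (3.2), the $\lambda$-invariant distributions are therefore the probability measures $\mu=c\,\rho*\alpha$, where $\rho$ is a finite measure on $\mathbb R^+$ with
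$$\rho=c\,[\rho*\xi]_+.\tag{4.1}$$
The correspondence is given by $\rho=[\mu*\beta]_+$.

*Step 2: ladder heights.* The measure $\gamma(dy)=ce^{ry}\xi(dy)$ is a probability measure charging both open half-lines. For $0<\varepsilon<r$,
$$\int e^{-\varepsilon y}\gamma(dy)=\frac c{1-\psi(r-\varepsilon)}\in(1,\infty).$$
Since $(1-e^{-\varepsilon y})/\varepsilon\uparrow y$ as $\varepsilon\downarrow0$, the mean of $\gamma$ is finite and nonpositive.

Let $(S_k)$ be the random walk with step law $\gamma$ and $S_0=0$. Its first strict descending ladder height has a proper law $\gamma_-$ on $(-\infty,0)$. Let $\zeta=\inf\{k\ge1:S_k\ge0\}$, and let $\gamma_+$ be the possibly defective law of $S_\zeta$. The duality lemma and the factorization for random walks [8, Sections XII.2–3] give
$$\gamma_-=\Big(\gamma*\sum_{k\ge0}\gamma_+^{*k}\Big)\Big|_{(-\infty,0)},\qquad\delta_0-\gamma=(\delta_0-\gamma_+)*(\delta_0-\gamma_-).\tag{4.2}$$

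Put $\xi_\pm(dy)=e^{-ry}\gamma_\pm(dy)$. Since $\gamma_+$ charges $(0,\infty)$, we have $|\xi_+|<1$, so $u=\sum_{k\ge0}\xi_+^{*k}$ is finite. By (4.2), $\xi_-\le c\,\xi*u$ is finite too, and
$$\delta_0-c\xi=(\delta_0-\xi_+)*(\delta_0-\xi_-).$$
For a finite measure $\rho$ on $\mathbb R^+$, set $\eta=\rho-\rho*\xi_+$, so that $\rho=\eta*u$. Then (4.1) is equivalent to $\eta=[\eta*\xi_-]_+$. In terms of $N(dy)=e^{ry}\eta(dy)$, this reads
$$N(A)=\int N(A-y)\,\gamma_-(dy)\qquad\text{for bounded Borel }A\subset\mathbb R^+.\tag{4.3}$$

*Step 3: positivity.* Let $\rho$ solve (4.1) and put $m(dy)=e^{ry}\rho(dy)$, so that $m=[m*\gamma]_+$. For $A$ as in (4.3), the function $f(z)=m(A-z)$ satisfies $f(z)=\int f(z+y)\gamma(dy)$ for $z\le0$. Thus $f(S_{k\wedge\zeta})$ is a nonnegative martingale. Fatou's lemma gives $m(A)\ge(m*\gamma_+)(A)$, that is, $N\ge0$.

*Step 4: solution of (4.3).* Let $G$ be the closed group generated by the support of $\gamma_-$. By (4.2), the characteristic function of $\gamma$ equals one wherever that of $\gamma_-$ does. So $G$ is also the closed group generated by the support of $\gamma$, or of $\xi$. Hence $G=\ell\mathbb Z$ if $X$ is arithmetic with span $\ell$, and $G=\mathbb R$ otherwise.

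Let $N\ge0$ be a locally finite solution of (4.3). For continuous $\varphi\ge0$ with compact support in $(0,\infty)$, the Lau–Rao theorem applies to $f(x)=\int\varphi(z-x)N(dz)$, with $\sigma$ the reflection of $\gamma_-$. Thus $f$ extends to a continuous periodic function on $\mathbb R$ whose group of periods contains $G$. It follows that $N(A+p)=N(A)$ for $A\subset(0,\infty)$ and $p\in G\cap\mathbb R^+$. By (4.3) this extends to $A\subset\mathbb R^+$. Conversely, every $N$ with this invariance solves (4.3).

So $\eta$ is a multiple of $\mathrm{Exp}(r)$ if $G=\mathbb R$, and a multiple of some $\pi*\mathrm{Geo}$ if $G=\ell\mathbb Z$. The latter family includes $\mathrm{Exp}(r)$. This proves the classification, with $\omega_\lambda=u*\alpha/|u|$.

*Step 5: the Laplace transform.* The measure $\xi^{*k}$ is the law of $X$ at an independent gamma time with shape $k$. The Spitzer–Baxter identity [8, Section XVIII.3] gives, for $\theta\ge0$,
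$$\log\widehat u(\theta)=\sum_{k\ge1}\frac1kE\big[e^{-(\theta+r)S_k};S_k\ge0\big]=\int_0^\infty\frac{e^{\lambda t}-e^{-t}}t\,E\big[e^{-\theta X_t};X_t\ge0\big]\,dt.$$
Together with (3.1), this yields (2.1). ∎

**Lemma 4.1.** *The map $\lambda\mapsto\mu_\lambda$ is weakly continuous on $[0,\lambda^*]$. For $\lambda>0$ and $0\le\theta<\bar\phi(-\lambda)$, the integral $\int e^{\theta x}\mu_\lambda(dx)$ is finite.*

*Proof.* Continuity on $(0,\lambda^*]$ follows from (2.1) by dominated convergence. At $0$ it holds because $\mu_\lambda$ is stochastically larger than $\mathrm{Exp}(r)$ and $r\to0$. For the second claim, $\int e^{\theta y}\xi_+(dy)<1$, so each of $\mathrm{Exp}(r)$, $u$ and $\alpha$ integrates $e^{\theta x}$. ∎

## 5. Proof of Theorem 2.4

Fix a $v$-sequence, and let $r$, $\lambda$ and $Q$ be as in Section 3.2. For $s\ge0$ define
$$M_n^s=e^{\lambda s}\,\nu_{t_n}^{x_n}T_s=\frac{e^{\lambda s}P_{x_n}(X_{t_n+s}\in\cdot,\ \tau>t_n+s)}{P_{x_n}(\tau>t_n)}.$$
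Thus $M_n^0=\nu^{x_n}_{t_n}$ and $|M_n^s|\le e^{\lambda s}$. The following comparison holds for lattice processes as well.

**Proposition 5.1.** *Let $s\ge0$ and $h>0$. Let $B$ be an interval, and $J$ a compact interval, possibly a point, with $P(X_h\in J)>0$. As $n\to\infty$:*

(i) *if $J\subset(-\infty,0]$, then $e^{r\min J}M_n^{s+h}(B)\le M_n^s(B-J)+o(1)$;*

(ii) *if $J\subset\mathbb R^+$, then $M_n^s(B)\le e^{r\max J}M_n^{s+h}(B+J)+o(1)$.*

*Proof.* Since $(x_n,t_n+s)$ is also a $v$-sequence and $|M_n^s|$ is bounded, we may take $s=0$. We abbreviate $(x_n,t_n)$ to $(x,t)$.

To *remove the piece* $[s_0,s_0+h]$, where $s_0\le t$, is to put $\Delta=X_{s_0+h}-X_{s_0}$ and form the path
$$X'_q=X_q\quad(q\le s_0),\qquad X'_q=X_{q+h}-\Delta\quad(q\ge s_0).$$
Under $P_x$, the path $X'$ has law $P_x$ and is independent of the increments over the removed piece. Let $\tau'$ be its first-passage time.

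(i) Take $b=h$, $k=\lfloor(t-1)/b\rfloor$ and $A=\{X_h\in J\}$. For $j\le k$, remove the piece $[s_j,s_j+h]$. On $A^j$ we have $\Delta\le0$, so the later part of the path is not lowered. Hence on $A^j$, the conditions $\tau>t+h$ and $X_{t+h}\in B$ imply $\tau'>t$ and $X'_t\in B-J$. By independence,
$$P_x(A^j,\ X_{t+h}\in B,\ \tau>t+h)\le P(A)\,P_x(X_t\in B-J,\ \tau>t).$$
Average over $j\le k$, divide by $P_x(\tau>t)$, and apply Lemma 3.3 to the sequence $(x_n,t_n+h)$. This gives
$$Q(A)\,e^{-\lambda h}M_n^h(B)\le P(A)\,M_n^0(B-J)+o(1).$$
Since $Q(A)\ge e^{\lambda h+r\min J}P(A)>0$, (i) follows.

(ii) Choose $K>0$ so that $V=\{X_h\in J,\ X_*(h)\ge-K\}$ has positive probability. Then choose $a>0$ so that $U=\{X_a\ge K\}$ has positive probability. Take $b=a+h$ and $k=\lfloor(t-1)/b\rfloor$. Let $A$ be the set of paths on $[0,b]$ that lie in $U$ and whose increments over $[a,b]$ lie in $V$. Then $Q(A)=Q(U)Q(V)$ and $Q(U)>0$.

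For $j\le k$, remove the piece $[s_j+a,s_j+b]$. The event $U^j$ depends only on $X'$. Suppose that $U^j$ occurs, $\tau'>t$, $X'_t\in B$, and the removed piece lies in $V$. Then $X_{s_j+a}\ge K$, so $X$ stays nonnegative during the piece. Since $\Delta\ge0$, it follows that $\tau>t+h$ and $X_{t+h}\in B+J$. Hence
$$P(V)\,P_x(U^j,\ X_t\in B,\ \tau>t)\le P_x(A^j,\ X_{t+h}\in B+J,\ \tau>t+h).$$
Average over $j\le k$ and apply Lemma 3.3 on both sides:
$$P(V)Q(U)\,M_n^0(B)\le Q(U)Q(V)\,e^{-\lambda h}M_n^h(B+J)+o(1).$$
Since $Q(V)\le e^{\lambda h+r\max J}P(V)$, (ii) follows. ∎

*Proof of Theorem 2.4(i).* *Step 1: asymptotic invariance.* Let $B=[y,\infty)$ and $\delta>0$. By Lemma 3.1, Proposition 5.1 applies with $J=[-\delta,0]$ and with $J=[0,\delta]$ for all large $h$. As $B+[0,\delta]=B$, each of $M_n^s(B)$ and $M_n^{s+h}(B)$ is at most $e^{r\delta}$ times the other, up to $o(1)$. The same holds for $M_n^0(B)$ and $M_n^{s+h}(B)$. Since $\delta$ is arbitrary,
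$$M_n^s([y,\infty))-M_n^0([y,\infty))\to0\qquad\text{for all }s\ge0,\ y\in\mathbb R.\tag{5.1}$$
Taking $y=0$ gives the ratio limit
$$\frac{P_{x_n}(\tau>t_n+s)}{P_{x_n}(\tau>t_n)}=\int P_z(\tau>s)\,M_n^0(dz)\to e^{-\lambda s}.\tag{5.2}$$

*Step 2: escape or tightness.* Suppose $\lambda=0$. Given $L$, choose $s$ with $P_L(\tau\le s)>0$. By (5.2),
$$M_n^0([0,L])\,P_L(\tau\le s)\le\int P_z(\tau\le s)\,M_n^0(dz)\to0.$$
So $M_n^0\to\delta_\infty$, as claimed.

Suppose now that $\lambda>0$. Given $s$, choose $L$ with $P_L(\tau>s)\ge\frac12$. Then (5.2) gives $\limsup_nM_n^0([L,\infty))\le2e^{-\lambda s}$. Hence $(M_n^0)$ is tight on $\mathbb R^+$. Pass to a subsequence with weak limit $\nu$.

*Step 3: $\nu$ has no atoms.* Let $y\ge0$ and $z,\delta>0$. Apply Proposition 5.1(i) with $B=[y-\delta,y+\delta)$, $J=[-z-\delta,-z]$ and $h$ large. With (5.1) and the portmanteau theorem, we obtain
$$e^{-r(z+\delta)}\nu(\{y\})\le\nu([y+z-\delta,\,y+z+2\delta]).$$
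Thus $\nu(\{y+z\})\ge e^{-rz}\nu(\{y\})$ for every $z>0$. A finite measure has only countably many atoms, so $\nu(\{y\})=0$.

*Step 4: identification.* The function $z\mapsto T_s(z,[y,\infty))$ is bounded and nondecreasing, hence continuous $\nu$-almost everywhere. We may therefore pass to the limit in (5.1), and we find $e^{\lambda s}\nu T_s=\nu$ for all $s$. By Theorem 2.3, $\nu=\mu_\lambda$.

Finally, (2.2) follows from the compactness of $[0,\infty]$ and the continuity of $v\mapsto\mu_{\lambda(v)}$. ∎

*Proof of Theorem 2.4(ii).* If every $X_t$ has a singular law, then $\nu_{t_n}^{x_n}$ is singular, whereas $\mu_\lambda$ is absolutely continuous. This proves necessity.

Suppose the law of $X_a$ is not singular. Let $m$ be its singular part, and put $\chi(\theta)=\int e^{\theta y}m(dy)$. Then $\chi(r)<E[e^{rX_a}]=e^{-\lambda a}$. By continuity we can fix $\theta\in(0,r)$ with $\chi(\theta)<e^{-\lambda a}$.

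Let $h=ka$ for an integer $k$, and let $N$ be a Lebesgue-null Borel set carrying the singular part of the law of $X_h$. That singular part is at most $m^{*k}$. Split $T_h=T'+T''$ according to whether $X_h-X_0\notin N$ or $X_h-X_0\in N$. By Lemma 4.1,
$$e^{\lambda h}|\mu_\lambda T''|\le\big(e^{\lambda a}\chi(\theta)\big)^k\int e^{\theta z}\mu_\lambda(dz)\to0\qquad(k\to\infty).\tag{5.3}$$

The measure $T'(z,\cdot)$ is the translate by $z$ of $P_z(X_h-z\in\cdot\setminus N,\ \tau>h)$. The latter measure is absolutely continuous and increases with $z$. Hence $z\mapsto T'(z,\cdot)$ is continuous in total variation off a countable set. The function $z\mapsto T''(z,\mathbb R^+)$ is nondecreasing.

By part (i), $\nu_n:=\nu^{x_n}_{t_n-h}$ converges weakly to the atomless measure $\mu_\lambda$. Skorokhod's representation therefore gives $\|\nu_nT'-\mu_\lambda T'\|\to0$ and $|\nu_nT''|\to|\mu_\lambda T''|$. The measure $e^{\lambda h}\nu_nT_h$ is a multiple of $\nu^{x_n}_{t_n}$, and its mass tends to one. Since $\mu_\lambda=e^{\lambda h}\mu_\lambda T_h$, we conclude that
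$$\limsup_n\|\nu_{t_n}^{x_n}-\mu_\lambda\|\le2e^{\lambda h}|\mu_\lambda T''|.$$
Now let $k\to\infty$ and use (5.3). ∎

## 6. Proof of Theorem 2.5

Write $F(t)=P^\mu(\tau>t)$. The first part of the argument does not require $X$ to be non-lattice.

**Proposition 6.1.** *Conditions* (c) *and* (d) *are equivalent. When they hold, $\vartheta(X_0/t)\to r$ in probability under $P^\mu(\cdot\mid\tau>t)$.*

*Proof.* Let $a_-\le a_+$ be the lower and upper limits of the expression in (d). Let $l_-\le l_+$ be those of $-t^{-1}\log F(t)$. We first show that
$$l_-=-\psi(a_-),\qquad l_+\le-\psi(a_+).\tag{6.1}$$

If $\theta=0$ or $0<\theta<a_-$, then $\int e^{\theta x}\mu(dx)<\infty$. So (3.3) gives $l_-\ge-\psi(a_-)$.

It remains to show that $l_\pm\le-\psi(a_\pm)$ for each sign. Lemma 3.2 with $w=0$ gives $l_+\le\lambda^*$, which settles the case $a_\pm=\theta^*$. Otherwise let $a_\pm<\theta<\theta^*$ and $w=-\psi'(\theta)>0$. Lemma 3.2 gives
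$$F(t)\ge c\,g(wt)\,\mu([wt,\infty))\,e^{-(\Lambda(w)+\varepsilon)t}.$$
Hence $l_\pm\le a_\pm w+\Lambda(w)=(a_\pm-\theta)w-\psi(\theta)\le-\psi(\theta)$. Letting $\theta\downarrow a_\pm$ proves (6.1). In particular (d) implies (c), and (c) implies $a_-=r$.

Assume (c) and let $\eta>0$. By strict convexity and compactness, there is $\kappa>0$ such that
$$\psi(\theta)+\psi(\theta')-2\psi\big(\tfrac{\theta+\theta'}2\big)\ge\kappa\qquad\text{for }\theta,\theta'\in[0,\theta^*],\ |\theta-\theta'|\ge\eta.$$
If $r=0$ take $\theta=0$. Otherwise take $\theta\in(0,r)$ with $r-\theta\le\eta$ and $\psi(\theta)\le-\lambda+\kappa/2$.

Let $x$ be such that $\theta'=\vartheta(x/t)$ satisfies $|\theta'-r|\ge2\eta$. The function $f(y)=\psi(y)+yx/t$ is minimal at $\theta'$, so
$$f(\theta)-f(\theta')\ge f(\theta)+f(\theta')-2f\big(\tfrac{\theta+\theta'}2\big)\ge\kappa.$$
By (3.3), $P_x(\tau>t)\le e^{tf(\theta')}\le e^{\theta x-(\lambda+\kappa/2)t}$. Integrating against $\mu$ gives
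$$P^\mu\big(|\vartheta(X_0/t)-r|\ge2\eta,\ \tau>t\big)\le e^{-(\lambda+\kappa/2)t}\int e^{\theta x}\mu(dx)=o(F(t)).$$
This is the asserted convergence in probability.

To obtain (d) we must still show that $a_+\le r$. This is trivial if $r=\theta^*$. If $0<r<\theta^*$, the continuous function $\vartheta$ takes the value $r$ only at $v_0=-\psi'(r)>0$. So $X_0/t\to v_0$ in conditional probability. By (3.3), for small $\varepsilon>0$ and large $t$,
$$\tfrac12F(t)\le\mu([(v_0-\varepsilon)t,\infty))\,e^{r(v_0+\varepsilon)t-\lambda t}.$$
Thus $a_+\le r(v_0+\varepsilon)/(v_0-\varepsilon)$, and we let $\varepsilon\downarrow0$.

If $r=0<\theta^*$, choose $\varepsilon>0$ with $\vartheta\ge\theta^*/2$ on $[0,\varepsilon]$. Then $\frac12F(t)\le\mu([\varepsilon t,\infty))$ for large $t$, and so $a_+=0$. ∎

*Proof of Theorem 2.5.* Conditioning on $X_0$ and using (2.2), we have for every continuous $f$ on $[0,\infty]$
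$$\nu_t^\mu(f)=E^\mu\big[\mu_{\lambda(X_0/t)}(f)\mid\tau>t\big]+o(1).\tag{6.2}$$
By Proposition 6.1 and Lemma 4.1, the equivalent conditions (c) and (d) imply (a).

Since $[0,\lambda^*]$ is compact, (6.2) also shows that every limit point of $\nu_t^\mu$ is a mixture of the measures $\mu_\kappa$. In particular, it has no atom in $\mathbb R^+$.

Suppose that $\nu_t^\mu\to\nu$ weakly. The function $z\mapsto P_z(\tau>s)$ is monotone, and it is continuous at $\infty$ if given the value $1$ there. Hence
$$\frac{F(t+s)}{F(t)}\to\int_{[0,\infty]}P_z(\tau>s)\,\nu(dz)>0.$$
For $\nu=\mu_\lambda$ the limit is $e^{-\lambda s}$, so (a) implies (b). Taking $s=1$, averaging logarithms and using the monotonicity of $F$, we see that (b) implies (c).

For a general limit $\nu$, the same averaging shows that $-t^{-1}\log F(t)$ converges. Its limit lies in $[0,\lambda^*]$ by (6.1). So the expression in (d) converges, by Proposition 6.1. This proves the last assertion. ∎

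## 7. Lattice Lévy processes

Let $X$ be lattice with span $\ell$ and drift $d$, and recall that $\mathbb T=\{h>0:dh\in\ell\mathbb Z\}$. The class of $X_t$ modulo $\ell$ is determined by $X_0$ and $t$. Apart from this constraint, the conclusions are the same as before.

**Theorem 7.1.** (i) *For $\lambda\in(0,\lambda^*]$ and $y\in\mathbb R$, there is exactly one probability measure $\mu_\lambda^y$ on $(y+\ell\mathbb Z)\cap\mathbb R^+$ such that*
$$\mu_\lambda^yT_h=e^{-\lambda h}\mu_\lambda^y\qquad\text{for all }h\in\mathbb T.\tag{7.1}$$

(ii) *Along every $v$-sequence, $\|\nu_{t_n}^{x_n}-\mu_{\lambda(v)}^{x_n+dt_n}\|\to0$ if $\lambda(v)>0$, and $\nu^{x_n}_{t_n}\to\delta_\infty$ if $\lambda(v)=0$.*

(iii) *Let $\mu$ be admissible and $\lambda\in(0,\lambda^*]$. Each of the conditions* (c) *and* (d) *of Theorem 2.5 is equivalent to*
$$\Big\|\nu_t^\mu-\int\mu_\lambda^y\,\nu_t^\mu(dy)\Big\|\to0.\tag{7.2}$$
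*If $\mu$ is carried by $y_0+\ell\mathbb Z$, then* (7.2) *reads $\|\nu_t^\mu-\mu_\lambda^{y_0+dt}\|\to0$.*

*Proof.* We may take $\ell=1$.

*Uniqueness in* (i). For $d=0$ this is contained in Theorem 2.3. Let $d\ne0$ and $p=1/|d|$, and let $m,m'$ be two solutions on the same coset. The map $s\mapsto e^{\lambda s}mT_s$ has period $p$. So $\int_0^pe^{\lambda s}mT_s\,ds$ is, after normalization, $\lambda$-invariant, and likewise for $m'$. By Theorem 2.3, there is $c>0$ with
$$\int_0^pe^{\lambda s}(m-cm')T_s\,ds=0.$$
The integrand is carried by $y+ds+\mathbb Z$, and $(s,k)\mapsto y+ds+k$ is a Borel bijection from $[0,p)\times\mathbb Z$ onto $\mathbb R$. Hence $(m-cm')T_s=0$ for almost every $s\in(0,p)$. Applying $T_{p-s}$ gives $m=cm'$, and so $m=m'$.

*Existence, and proof of* (ii). Take a $v$-sequence and write $\lambda=\lambda(v)$. By Lemma 3.1, both parts of Proposition 5.1 apply with $J=\{0\}$ for all large $h\in\mathbb T$. Step 1 of the proof of Theorem 2.4 then gives (5.1) and (5.2) for $s\in\mathbb T$. Step 2 gives convergence to $\delta_\infty$ if $\lambda=0$, and tightness if $\lambda>0$. Assume that $\lambda>0$.

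Suppose first that $x_n+dt_n\in y+\mathbb Z$ for a fixed $y$. On this discrete set, weak convergence is convergence in total variation. So by (5.1), every limit point of $\nu^{x_n}_{t_n}$ solves (7.1). This proves (ii) for such sequences. It also proves existence in (i), since every $\lambda\in(0,\lambda^*]$ equals $\lambda(v)$ for some $v<\infty$, and such sequences exist for all $v$ and $y$.

Now take a general $v$-sequence. If $d=0$, the killed process started at $x$ is the translate by $x-\lfloor x\rfloor$ of the one started at $\lfloor x\rfloor$. The measures $\mu_\lambda^x$ and $\mu_\lambda^0$ are related in the same way, and (ii) follows.

If $d\ne0$, choose $q_n\in[0,p)$ with $x_n+d(t_n-q_n)\in\mathbb Z$. Then $\|\nu^{x_n}_{t_n-q_n}-\mu_\lambda^0\|\to0$. Apply $T_{q_n}$ to both measures and normalize. We have $|\mu_\lambda^0T_q|\ge e^{-\lambda p}$ for $q\le p$, and by uniqueness $\mu_\lambda^0T_q/|\mu^0_\lambda T_q|=\mu_\lambda^{dq}$. This gives (ii). These descriptions also show that $y\mapsto\mu_\lambda^y$ is measurable.

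*Proof of* (iii). Conditions (c) and (d) are equivalent by Proposition 6.1. Let $r=\bar\phi(-\lambda)$ and $\varepsilon>0$. By (ii) and the compactness of $[0,\infty]$, there are $\eta>0$ and $t_0$ such that
$$\|\nu_t^x-\mu_\lambda^{x+dt}\|\le\varepsilon\qquad\text{whenever }x\in D,\ t\ge t_0,\ |\vartheta(x/t)-r|\le\eta.$$
The integral in (7.2) equals $E^\mu[\mu_\lambda^{X_0+dt}\mid\tau>t]$. So (c) implies (7.2), by Proposition 6.1. Conversely, (7.1) and (7.2) give $F(t+h)/F(t)=|\nu_t^\mu T_h|\to e^{-\lambda h}$ for $h\in\mathbb T$, and this implies (c). ∎

## 8. Application to the inverse first-passage time problem

Let $\overline H$ be a continuous survival function decreasing strictly from $1$ to $0$ on $\mathbb R^+$, and let $\lambda\in(0,\lambda^*]$. The calibrated model of [7] is
$$Y_t=X_{I(t)},\qquad I(t)=-\lambda^{-1}\log\overline H(t).$$
Under $P^{\mu_\lambda}$, the first-passage time $\tau^Y$ of $Y$ below zero has survival function $\overline H$. We can now say exactly which other initial distributions give the correct forward survival probabilities at long horizons.

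**Corollary 8.1.** (i) *For $\kappa>0$, there is an initial distribution under which $\tau\sim\mathrm{Exp}(\kappa)$ if and only if $\kappa\le\lambda^*$. If $X$ is non-lattice, every such distribution lies in the domain of attraction of $\mu_\kappa$.*

(ii) *Let $X$ be non-lattice and $\mu$ admissible. Then*
$$\lim_{t\to\infty}\ \sup_{s\ge0}\Big|P^\mu(\tau^Y>t+s\mid\tau^Y>t)-\frac{\overline H(t+s)}{\overline H(t)}\Big|=0$$
*if and only if $\mu$ satisfies condition* (d) *of Theorem 2.5.*

*Proof.* Part (i) follows from (6.1) and Theorems 2.3 and 2.5. For (ii), $I$ is a homeomorphism of $\mathbb R^+$, so the supremum equals $\sup_{s\ge0}|F(I(t)+s)/F(I(t))-e^{-\lambda s}|$. Pointwise convergence of these monotone functions to $e^{-\lambda s}$ is automatically uniform. So the stated condition is equivalent to (b). ∎

If $X$ has no negative jumps, the law of $\tau$ determines the initial distribution [21, Section 2]. One might therefore expect $\mu_\kappa$ to be the only solution in (i). This is false in general.

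**Proposition 8.2.** *Let $X_t=X_0+W_t-t-N_t$, where $W$ is a Brownian motion and $N$ an independent Poisson process of rate $100$. For every $\lambda\in(0,-\psi(1)]$, there are infinitely many initial densities under which $\tau\sim\mathrm{Exp}(\lambda)$.*

*Proof.* Here $\psi(z)=z^2/2-z+100(e^{-z}-1)$ is entire. Suppose that $\psi(z_1)=\psi(z_2)=q$ with $\Re z_1,\Re z_2>0$, and let $f(x)=e^{-z_1x}-e^{-z_2x}$. For $y>0$, the process $e^{-qt}f(y-X_t)$ is a $P$-martingale. It vanishes at the first passage of $X$ above $y$, because $X$ has no positive jumps. Optional stopping gives
$$E[f(y-X_t);\ X^*(t)\le y]=e^{qt}f(y).$$
By time reversal, $(X_t,X_t-X_*(t))$ has the law of $(X_t,X^*(t))$ under $P$. Substituting $y=x+X_t$, we obtain for Borel $A\subset\mathbb R^+$
$$\int_0^\infty f(x)T_t(x,A)\,dx=\int_AE[f(y-X_t);\ X^*(t)\le y]\,dy=e^{qt}\int_Af(y)\,dy.\tag{8.1}$$
In particular, for $0<\kappa<\lambda^*$ the density $m_\kappa$ of $\mu_\kappa$ is proportional to $e^{-z_1x}-e^{-z_2x}$, where $z_1<z_2$ are the positive roots of $\psi=-\kappa$.

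A direct computation gives $\psi(1\pm2\pi\mathrm i)=\psi(1)-2\pi^2$. Put $\kappa=2\pi^2-\psi(1)$. Then
$$-\psi(1)<\kappa<84<86<-\psi(2)\le\lambda^*.$$
By (8.1), the function
$$k(x)=e^{-x}\sin(2\pi x)-\frac{2\pi}{1+4\pi^2}\,m_\kappa(x)$$
satisfies $(k\,dx)T_t=e^{-\kappa t}k\,dx$. It is nonzero and has integral zero. Hence $\int k(x)P_x(\tau>t)\,dx=0$ for all $t$.

Since $\psi'(1)<0$, we have $\theta^*>1$ and $\bar\phi(-\lambda)\le1<\bar\phi(-\kappa)$. So there are constants $C,C'$ with
$$|k(x)|\le C(x\wedge1)e^{-x}\le C'm_\lambda(x).$$
For $|\varepsilon|\le1/C'$, the function $m_\lambda+\varepsilon k$ is therefore a probability density under which $\tau\sim\mathrm{Exp}(\lambda)$. ∎

**Remark 8.3.** The uniqueness proof in [7, Proposition 5.3] uses the map $\mu\mapsto(q+\lambda)\int_0^\infty e^{-qt}\mu T_t\,dt$. It rests on the estimate that this map contracts total variation distance by the factor $(q+\lambda)/(q+\lambda^*)$, on a class containing all $\mu$ with $\tau\sim\mathrm{Exp}(\lambda)$. For the densities $m_\lambda$ and $m_\lambda+\varepsilon k$ above, the factor is exactly $(q+\lambda)/(q+\kappa)$, which is larger. That estimate therefore fails in general. By Theorem 2.3, the uniqueness statement itself is correct for every non-arithmetic process.
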